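\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremS}{Theorem S}
\newtheorem*{theoremAG}{Theorem AG}
\newtheorem*{conjectureA}{Conjecture A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mM}{\mathscr{M}}
\newcommand{\mK}{\mathscr{K}}
\newcommand{\mS}{\mathscr{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tr}{\operatorname{tr}}

\title[Difference conditions with Andrews--Gordon type series]{A classification of the difference conditions with Andrews--Gordon type series}
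\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the minimal difference matrices whose colored partitions, with all colors counted, have a generating function of Andrews--Gordon type. Up to a staircase, a scaling and a translation of the colors, they are the matrices that arrange the colors in a chain of layers of size one or two. This condition can be tested on three colors at a time, and it covers the matrices of Schur, G\"ollnitz, Capparelli and Primc. For every other matrix, even the bivariate generating function has no such form once the residues and the modulus are generic. In particular, we determine the linking maps for which Andrews' conjecture on linked partition ideals holds for all span one ideals.

\smallskip\noindent\textbf{Keywords.} Linked partition ideals, Andrews--Gordon type series, weighted words, necklaces, roots of unity.

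\smallskip\noindent\textbf{2020MSC.} 11P84, 05A17, 39A13.
\end{abstract}

\maketitle

\section{Introduction}

We start from the partition theorem of Schur \cite{Sch}. Write $(A;q)_n=\prod_{0\le j<n}(1-Aq^j)$. For a partition $\lambda$, let $|\lambda|$ be its size, $\sharp(\lambda)$ its number of parts, and $\sharp_{a,M}(\lambda)$ its number of parts congruent to $a$ modulo $M$.

\begin{theoremS}
Let $\mS$ consist of the partitions in which neighboring parts differ by at least $3$, and by more than $3$ if they are multiples of $3$. Then
\[
\sum_{\lambda\in\mS}q^{|\lambda|}=(-q;q^3)_\infty(-q^2;q^3)_\infty .
\]
\end{theoremS}

\noindent By their method of weighted words, Alladi and Gordon \cite{AG93,AG95} counted the three residue classes separately.

\begin{theoremAG}
We have
\[
\sum_{\lambda\in\mS}z_1^{\sharp_{1,3}(\lambda)}z_2^{\sharp_{2,3}(\lambda)}z_3^{\sharp_{0,3}(\lambda)}q^{|\lambda|}
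=\sum_{n_1,n_2,n_3\ge0}q^{3\binom{n_1+n_2+n_3}{2}+3\binom{n_3}{2}}\prod_{c=1}^3\frac{(z_cq^c)^{n_c}}{(q^3;q^3)_{n_c}} .
\]
\end{theoremAG}

\noindent Andrews, Chern and Li \cite{ACL} found another triple sum for $\mS$, which counts the parts and the even parts. Both sums have the following shape.

\begin{definition}\label{def:AG}
An \emph{Andrews--Gordon type series} in $z_1,\dots,z_k$ and $q$ is a sum
\begin{equation}\label{eq:AG}
\sum_{m\in\Z_{\ge0}^s}\frac{(-1)^{L_0(m)}q^{E(m)}z_1^{L_1(m)}\cdots z_k^{L_k(m)}}{(q^{B_1};q^{A_1})_{m_1}\cdots(q^{B_s};q^{A_s})_{m_s}} .
\end{equation}
Here the $A_i,B_i$ are positive integers, the $L_i$ are linear forms with nonnegative integer coefficients, and $E$ is an integer-valued sum of a quadratic form and a linear form. We only assume formal convergence: for all $n$ and $N$, finitely many $m$ satisfy $L_1(m)+\dots+L_k(m)=n$ and $E(m)\le N$.
\end{definition}

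Andrews proposed that such series exist throughout his theory of linked partition ideals \cite[Chapter 8]{And}. The following statement is recorded by Chern and Li \cite{CL}.

\begin{conjectureA}
For every linked partition ideal, the sum of $x^{\sharp(\lambda)}q^{|\lambda|}$ over its members is an Andrews--Gordon type series in $x$ and $q$.
\end{conjectureA}

\noindent Series have been found for many individual partition sets; see \cite{ACL,Che,Che26,CL,KR,Kur,Li}. They are often guessed first and verified afterwards, and an unsuccessful search does not show that no series exists. The paper \cite{ACL} ends by asking for a classification theorem in this theory.

We give such a classification for lower bounds on the difference of neighboring parts. Let $C=\{1,\dots,k\}$ be a set of colors, and let $H:C\times C\to\Z$ and $h:C\to\Z$ be arbitrary. A \emph{colored partition} for $(H,h)$ is a possibly empty sequence of integers $\lambda_1,\dots,\lambda_n$ with colors $w_1,\dots,w_n$ such that
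\[
\lambda_i-\lambda_{i+1}\ge H(w_i,w_{i+1})\quad(1\le i<n),\qquad \lambda_n\ge h(w_n).
\]
Summing over all of them, we put
\[
F_{H,h}(z;q)=\sum z_{w_1}\cdots z_{w_n}\,q^{\lambda_1+\dots+\lambda_n}.
\]
For $r\in\Z^k$ and $M\ge1$, the \emph{dilation} $(r,M)$ turns the part $j$ of color $c$ into $Mj+r_c$. Its bivariate generating function is
\begin{equation}\label{eq:dil}
F_{H,h}(xq^{r_1},\dots,xq^{r_k};q^M).
\end{equation}
Difference conditions that depend on the residues of the parts arise in this way.

\begin{definition}
Split $C$ into \emph{layers} of one or two colors, and order the layers linearly. Give each layer a \emph{parity} $\epsilon\in\{0,1\}$, and write $\epsilon_c$ for the parity of the layer of $c$. The associated \emph{chain matrix} is
\[
G(a,b)=\begin{cases}
0&\text{if $a$ lies in an earlier layer than $b$},\\
1&\text{if $a$ lies in a later layer than $b$},\\
\epsilon_a&\text{if $a=b$},\\
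1-\epsilon_a&\text{if $a\ne b$ lie in the same layer}.
\end{cases}
\]
We say that $H$ is of \emph{chain type} if
\begin{equation}\label{eq:chain}
H(a,b)=\sigma+d\,G(a,b)+u(a)-u(b)
\end{equation}
for a chain matrix $G$, integers $\sigma$ and $d\ge1$, and a function $u:C\to\Z$.
\end{definition}

Several classical matrices are of chain type. For the last three rows of the following table, see \cite{AAG}, \cite{DL19} and \cite{DL18}, respectively.
\[
\begin{array}{l|ccll}
&\sigma&d&\text{sizes of the layers}&\text{parities}\\\hline
\text{Rogers--Ramanujan}&2&1&1&0\\
\text{G\"ollnitz--Gordon}&1&1&1,1&1,0\\
\text{Schur}&1&1&1,1,1&1,0,0\\
\text{G\"ollnitz}&1&1&1,1,1,1,1,1&1,0,0,1,0,1\\
\text{Capparelli}&1&1&1,2&0,1\\
\text{Primc}&0&2&1,1,1,1&0,1,0,1
\end{array}
\]
Our main result says that this pattern is the only one.

\begin{theorem}\label{th:main}
For any $H$ and $h$, the following are equivalent.
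\begin{enumerate}
\item[(i)] $H$ is of chain type.
\item[(ii)] $F_{H,h}(z;q)$ is an Andrews--Gordon type series.
\item[(iii)] For every dilation, \eqref{eq:dil} is an Andrews--Gordon type series.
\item[(iv)] Every principal submatrix of $H$ of order at most $3$ is of chain type.
\end{enumerate}
\end{theorem}

The series in (ii) is explicit; see Theorem \ref{th:formula} and the construction after it. When (iii) fails, it fails for almost all dilations. Call $(r,M)$ \emph{$B$-generic} if
\[
v_1r_1+\dots+v_kr_k\not\equiv0\pmod M
\]
for every nonzero $v\in\Z^k$ with $\sum v_c=0$ and $\max|v_c|\le B$. For fixed $B$, this excludes a proportion $O(1/M)$ of the vectors $r$ modulo $M$.

\begin{theorem}\label{th:generic}
If $H$ is not of chain type, then there is a $B=B(H)$ with the following property. For every $h$ and every $B$-generic dilation, \eqref{eq:dil} is not a finite linear combination of Andrews--Gordon type series with coefficients in $\mathbb{C}(q)[x]$.
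\end{theorem}

Now consider a span one linked partition ideal, as defined in \cite{ACL,Che}. It is given by blocks $\pi_0=\emptyset,\pi_1,\dots,\pi_k$, a linking map $\cL$ and a modulus $T$. We regard $\cL$ as a rule on the indices, so that the blocks and the modulus may vary. For $a,b\in C$, put $H_\cL(a,b)=1$ if $\pi_a\in\cL(\pi_b)$, and $H_\cL(a,b)=2$ otherwise.

\begin{corollary}\label{coro:LPI}
The conclusion of Conjecture A holds for all span one linked partition ideals with linking map $\cL$ if and only if $H_\cL$ is of chain type.
\end{corollary}

Two partition ideals of order $1$ are equinumerous exactly when certain lists attached to them are rearrangements of each other \cite[Theorem 8.4]{And}. Chain matrices obey a similar rule.

\begin{corollary}\label{coro:equiv}
Let $H=\sigma+dG$, with $G$ a chain matrix and $d\ge1$. An arbitrary pair $(H',h')$ satisfies $F_{H',h'}=F_{H,0}$ if and only if $h'=0$ and $H'=\sigma+dG'$, where $G'$ is obtained from $G$ by reordering the layers.
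\end{corollary}

The implication (i)$\Rightarrow$(ii) uses the well-known device of removing a staircase, as in \cite{AG93,DL19,KR}. In particular, the factor belonging to a two-color layer of parity $1$, and the idea of reordering the colors within a level, appear in the work of Dousse and Lovejoy \cite{DL19} on Capparelli's identity. The main content of this paper is the converse. The nearest classification that we know of is due to Foata and Zeilberger \cite{FZ}, who determined the $0$--$1$ matrices for which the graphical major index and inversion number are equidistributed. For ordinary hypergeometric multisums, an arithmetic obstruction was given by Garoufalidis \cite{Gar}. Our proof uses the curvature of a $q$-difference system at roots of unity, studied by Di Vizio \cite{DV}. It also borrows from Avila, Jitomirskaya and Sadel \cite{AJS} the idea of obtaining stable exponential growth from a single periodic matrix product.

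Section \ref{sec:matrix} expresses $F_{H,h}$ by a matrix product, and Section \ref{sec:series} constructs the series for matrices of chain type. In Section \ref{sec:neck}, we show that every other matrix violates a congruence for necklaces of prime length. Section \ref{sec:growth} turns this violation into exponential growth at roots of unity, while Section \ref{sec:small} shows that an Andrews--Gordon type series excludes such growth. The proofs are completed in Section \ref{sec:proofs}, and Section \ref{sec:conclusion} says what remains open.

\section{Colored partitions and a matrix product}\label{sec:matrix}

Let $u:C\to\Z$. Subtracting $u(c)$ from each part of color $c$ gives
\begin{equation}\label{eq:gauge}
F_{H,h}(z;q)=F_{H',h-u}(z_1q^{u(1)},\dots,z_kq^{u(k)};q),
\end{equation}
where $H'(a,b)=H(a,b)-u(a)+u(b)$. This translation replaces the dilation $(r,M)$ by $(r+Mu,M)$. It preserves chain type, genericity, and the existence of an Andrews--Gordon type series. We may therefore normalize either $h=0$, or $u=0$ in \eqref{eq:chain}.

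For a word $w\in C^n$, write $z^w=z_{w_1}\cdots z_{w_n}$, and define
\[
P_n(z;q)=P_n^H(z;q)=\sum_{w\in C^n}z^wq^{\sum_{i=1}^{n-1}iH(w_i,w_{i+1})}.
\]
Since $\sum\lambda_i=n\lambda_n+\sum_{i<n}i(\lambda_i-\lambda_{i+1})$, we have
\begin{equation}\label{eq:FP}
F_{H,0}(z;q)=\sum_{n\ge0}\frac{P_n(z;q)}{(q;q)_n}.
\end{equation}

Let $\one$ be the column vector of ones, and put
\[
\mM(z;y)=\big(y^{H(a,b)}z_b\big)_{a,b\in C}.
\]
Then $\mM(z;1)=\one\cdot(z_1,\dots,z_k)$. Hence, for any row vector $\bv_0$ with $\bv_0\one=1$,
\begin{equation}\label{eq:prod}
P_n(z;q)=\bv_0\,\mM(z;1)\mM(z;q)\cdots\mM(z;q^{n-1})\,\one .
\end{equation}

\section{The series for a matrix of chain type}\label{sec:series}

In this section, $H=\sigma+dG$ with $G$ a chain matrix and $d\ge1$. The letter $\tau$ runs over the two-color layers. For $\tau=\{a,b\}$, we put $z_\tau=z_az_b$ and $\delta_\tau=1-\epsilon_a$.

\begin{theorem}\label{th:formula}
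With $N=\sum_cn_c+2\sum_\tau m_\tau$, we have
\begin{align}\label{eq:formula}
F_{H,0}(z;q)=\sum_{n_c,m_\tau\ge0}&q^{\sigma\binom N2}\frac{(q^d;q^d)_N}{(q;q)_N}
\prod_c\frac{q^{d\epsilon_c\binom{n_c}2}z_c^{n_c}}{(q^d;q^d)_{n_c}}\notag\\
&\times\prod_\tau\frac{(-1)^{\delta_\tau m_\tau}q^{2d\delta_\tau\binom{m_\tau}2}z_\tau^{m_\tau}}{(q^{2d};q^{2d})_{m_\tau}} .
\end{align}
\end{theorem}

\begin{proof}
A colored partition for $(G,0)$ amounts to choosing, for each $j\ge0$, the word of colors of the parts equal to $j$. The only constraint is that $G$ vanishes on consecutive letters of this word. Let $W(z)$ count such words. They run through the layers in order, so $W$ is a product over the layers. The factors for the layers $\{a\}$ and $\{a,b\}$ are
\begin{gather*}
\frac1{1-z_a}\quad\text{and}\quad\frac{1-z_az_b}{(1-z_a)(1-z_b)}\qquad\text{in parity }0,\\
1+z_a\quad\text{and}\quad\frac{(1+z_a)(1+z_b)}{1-z_az_b}\qquad\text{in parity }1.
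\end{gather*}
Consequently,
\begin{equation}\label{eq:FG}
F_{G,0}(z;q)=\prod_{j\ge0}W(zq^j)=\prod_{\epsilon_c=0}\frac1{(z_c;q)_\infty}\prod_{\epsilon_c=1}(-z_c;q)_\infty\prod_\tau(z_\tau;q^2)_\infty^{2\delta_\tau-1}.
\end{equation}
Expand each factor by Euler's identities
\begin{equation}\label{eq:Euler}
\frac1{(t;q)_\infty}=\sum_{n\ge0}\frac{t^n}{(q;q)_n},\qquad (-t;q)_\infty=\sum_{n\ge0}\frac{q^{\binom n2}t^n}{(q;q)_n}.
\end{equation}
By \eqref{eq:FP}, the part of degree $N$ in $z$ is $P_N^G(z;q)/(q;q)_N$. It remains to use $P_N^H(z;q)=q^{\sigma\binom N2}P_N^G(z;q^d)$.
\end{proof}

\begin{corollary}\label{coro:positive}
For every $h$, the function $F_{H,h}$ is an Andrews--Gordon type series.
\end{corollary}

\begin{proof}
Write $\Theta(n,m)$ for the summand of \eqref{eq:formula}, and let $h_0=\max h$. The empty partition and those with last part at least $h_0$ contribute $\sum\Theta(n,m)q^{h_0N}$.

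The other partitions fall into finitely many classes, according to the color $c$ and the value $j$ of the last part, where $h(c)\le j<h_0$. Let $P_{n,c}$ be the part of $P_n$ coming from words that end in $c$. The class $(c,j)$ contributes
\begin{equation}\label{eq:class}
\sum_{N\ge0}\frac{q^{j(N+1)+\sigma\binom{N+1}2}P^G_{N+1,c}(z;q^d)}{(q;q)_N}.
\end{equation}
Counting the colored partitions for $(G,0)$ whose last part is $0$ and has color $c$, we get
\begin{equation}\label{eq:Wc}
\sum_{N\ge0}\frac{P^G_{N+1,c}(z;q)}{(q;q)_N}=W_c(z)\prod_{i\ge1}W(zq^i),
\end{equation}
where $W_c$ counts the words of $W$ that end in $c$. Now $W_c/z_c$ is the product of the factors of the earlier layers and one further factor. This factor is $1/(1-z_c)$ if $\epsilon_c=0$. If $\epsilon_c=1$, it is $1$ for the layer $\{c\}$, and $(1+z_b)/(1-z_bz_c)$ for the layer $\{b,c\}$.

Thus \eqref{eq:Wc} is $z_c$ times \eqref{eq:FG}, with the first factor of some of the infinite products omitted. Such an omission changes the Euler expansion by a linear term in the exponent of $q$. So \eqref{eq:class} is the sum of $\Theta(n,m)z_c$ times a power of $q$ whose exponent is affine in $(n,m)$. Altogether,
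\[
F_{H,h}=\sum_{n,m}\Theta(n,m)q^{h_0N}(1+t_1+\dots+t_l),\qquad t_i=z_{c_i}q^{\ell_i(n,m)},
\]
where the $\ell_i$ are affine functions with integer coefficients.

To merge these terms into one series, use
\[
1+t_1+\dots+t_l=\sum_{e_1,\dots,e_l\ge0}\frac{(q^{2-e_1-\dots-e_l};q)_\infty}{(q^2;q)_\infty}\prod_{i=1}^l\frac{t_i^{e_i}}{(q;q)_{e_i}},
\]
in which all terms with $\sum e_i\ge2$ vanish. Also write
\[
\frac{(q^d;q^d)_N}{(q;q)_N}=\frac{(q^d;q^d)_\infty(q^{N+1};q)_\infty}{(q;q)_\infty(q^{d(N+1)};q^d)_\infty}.
\]
Expanding the six infinite products by \eqref{eq:Euler} gives a sum of the form \eqref{eq:AG}. It converges formally, since the degree in $z$ bounds $n$, $m$ and $e$, and each of the six expansions converges $q$-adically.
\end{proof}

\section{Necklaces of prime length}\label{sec:neck}

A \emph{necklace} of length $p$ is a word $w=w_0\cdots w_{p-1}$ in $C$, taken up to rotation. Its \emph{content} $\mu$ records the multiplicity $\mu_c$ of each color. Reading indices modulo $p$, put
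\[
D(w)=\sum_{i=0}^{p-1}H(w_i,w_{i+1}).
\]
This is unchanged by the translation \eqref{eq:gauge}. Let $\nu(\mu,D)$ be the number of necklaces with content $\mu$ and $D(w)=D$.

\begin{definition}
The matrix $H$ is \emph{balanced} if, for all large primes $p$, we have $p\mid\nu(\mu,D)$ whenever $\sum\mu_c=p$, at least two colors occur in $\mu$, and $p\mid D$.
\end{definition}

Principal submatrices of a balanced matrix are balanced.

\begin{theorem}\label{th:balanced}
If every principal submatrix of $H$ of order at most $3$ is balanced, then $H$ is of chain type.
\end{theorem}

We assume the hypothesis of this theorem for the rest of the section, and $p$ denotes a large prime. Put $\alpha_c=H(c,c)$ and $\widetilde H(a,b)=H(a,b)-\alpha_a$. Then $D=\sum\mu_c\alpha_c+\widetilde D$, where $\widetilde D$ is formed with $\widetilde H$. For distinct colors, define the \emph{pair values} and \emph{triple values}
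\[
[ab]=\widetilde H(a,b)+\widetilde H(b,a),\qquad [abc]=\widetilde H(a,b)+\widetilde H(b,c)+\widetilde H(c,a).
\]
They satisfy
\begin{equation}\label{eq:sum}
[abc]+[acb]=[ab]+[ac]+[bc].
\end{equation}

\subsection{Two colors}

\begin{lemma}\label{le:two}
For $a\ne b$, exactly one of $\alpha_a-\alpha_b$ and $[ab]$ is zero.
\end{lemma}

\begin{proof}
If both vanish, then $ab^{p-1}$ has $p\mid D$ and is the only necklace of its content. If neither vanishes, choose $0<i<p$ with $i(\alpha_a-\alpha_b)+[ab]\equiv0\pmod p$. Then $a^ib^{p-i}$ has $p\mid D$. No other necklace has the same content and the same $D$, since $\widetilde D$ is $[ab]$ times the number of runs of $a$. In both cases $\nu=1$, a contradiction.
\end{proof}

\subsection{Three colors}

A necklace on $a,b,c$ with a single $c$ can be written uniquely as $cw$, where $w$ has $i$ letters $a$ and $j=p-1-i$ letters $b$. Its \emph{kind} is $aa$, $bb$, $ab$ or $ba$, according to the first and last letters of $w$. To these four kinds we attach the respective values
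\[
\Delta=[ac],\quad[bc],\quad[abc],\quad[acb].
\]
Define $n$ by letting $w$ have $2n+1$ runs in the first two kinds, and $2n+2$ runs in the last two. Then
\begin{equation}\label{eq:runs}
\widetilde D=\Delta+n[ab].
\end{equation}

\begin{lemma}\label{le:mixed}
The diagonal of $H$ takes at most two values. If $a,b,c$ are distinct, $\alpha_a=\alpha_c$ and $e=\alpha_b-\alpha_a\ne0$, then one of the following holds:
\begin{enumerate}
\item $[ac]=e$, and the two triple values are $0$ and $e$;
\item $[ac]=2e$, and both triple values are $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha_a\ne\alpha_b$, and let $c$ be any third color. By Lemma \ref{le:two}, $[ab]=0$, so $\widetilde D=\Delta$. For $0\le i\le p-1$, the numbers of necklaces of the four kinds are
\[
\binom{p-3}{i-2},\quad\binom{p-3}{i},\quad\binom{p-3}{i-1},\quad\binom{p-3}{i-1}.
\]
Modulo $p$, these are $(-1)^i/2$ times
\begin{equation}\label{eq:four}
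i(i-1),\quad(i+1)(i+2),\quad-i(i+1),\quad-i(i+1).
\end{equation}
The condition $p\mid D$ says that $i$ is congruent to the rational number
\[
\iota(\Delta)=\frac{\alpha_b-\alpha_c-\Delta}{\alpha_a-\alpha_b}.
\]
Fix a value $\Delta$, and add the polynomials \eqref{eq:four} of all kinds having this value. The sum vanishes at $\iota(\Delta)$ modulo every large prime, and so it vanishes there exactly.

If $\alpha_c\notin\{\alpha_a,\alpha_b\}$, then $[ac]=[bc]=0$, and $[abc]=-[acb]$ by \eqref{eq:sum}. The sum attached to $\Delta=0$ is then $2(i^2+i+1)$ or $2$. Neither has a rational root, which proves the first claim.

Now let $\alpha_c=\alpha_a$. Then $[bc]=0$, $[ac]\ne0$, $[abc]+[acb]=[ac]$ and $\iota(\Delta)=\Delta/e-1$. If the triple values are $0$ and $[ac]$, the sum attached to $[ac]$ is $-2i$, and so $[ac]=e$. Otherwise, neither triple value lies in $\{0,[ac]\}$. The sum attached to each is then a nonzero multiple of $i(i+1)$, so each lies in $\{0,e\}$. Hence both equal $e$, and $[ac]=2e$.
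\end{proof}

\begin{lemma}\label{le:equal}
Let $a,b,c$ be distinct, with $\alpha_a=\alpha_b=\alpha_c$. For some $e\ne0$, one of the following holds:
\begin{enumerate}
\item the pair values are $e,e,e$, and the triple values are $e,2e$;
\item the pair values are $2e,e,e$, and the triple values are $2e,2e$.
\end{enumerate}
\end{lemma}

\begin{proof}
All pair values are nonzero, and $D\equiv\widetilde D\pmod p$. Put $t=[ab]$, and call $\theta=\Delta/t$ the \emph{ratio} of a kind. For $i,j\ge1$ and given $n$, the numbers of necklaces of the four kinds are
\begin{equation}\label{eq:counts}
\tbinom{i-1}{n}\tbinom{j-1}{n-1},\quad \tbinom{i-1}{n-1}\tbinom{j-1}{n},\quad \tbinom{i-1}{n}\tbinom{j-1}{n},\quad \tbinom{i-1}{n}\tbinom{j-1}{n}.
\end{equation}

\emph{Step 1. Every ratio is a positive integer or half an odd integer.}
If some ratio is an integer $\le0$, we count necklaces with $\widetilde D=0$. By \eqref{eq:runs}, the contributing kinds are those whose ratio is an integer $\le0$, with $n=-\theta$. If some ratio is $f/g$ in lowest terms with $g\ge3$, then $g\mid t$. We then take a large prime $p\equiv f\pmod g$ and count necklaces with $\widetilde D=tp/g$. The contributing kinds are those with $\theta\in f/g+\Z$, with $n=p/g-\theta$.

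In either case, each contributing kind has $n\equiv-\theta\pmod p$ and $n\le p/3+O(1)$. Since $j\equiv-1-i$, its count \eqref{eq:counts} is a polynomial in $i$ over $\mathbb{F}_p$. The degree is exactly $2n-1$ for $aa$ and $bb$, and exactly $2n$ for $ab$ and $ba$. The sum of these polynomials vanishes for $1\le i\le p-2$ and has degree at most $2p/3+O(1)$. It is therefore zero.

If $ab$ and $ba$ have equal degrees, their polynomials are equal and cannot cancel. So the largest degree is attained by both $aa$ and $bb$, with a common $n$ and $\theta$. Their sum is
\[
\frac{i+j-2n}{n}\binom{i-1}{n-1}\binom{j-1}{n-1}\equiv-\frac{1+2n}{n}\binom{i-1}{n-1}\binom{j-1}{n-1}.
\]
Suppose that $l\in\{0,1,2\}$ of the kinds $ab$ and $ba$ contribute with degree $2n-2$. Comparing coefficients in this degree gives $ln\equiv1+2n$, that is, $(2-l)\theta\equiv1\pmod p$. As $p$ is large, $\theta$ is $1$ or $1/2$. Neither is a contributing ratio, and Step 1 follows. It applies equally with any of the three pairs in the role of $\{a,b\}$.

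\emph{Step 2. Reduction to three cases.}
Name the colors so that $t$ is a pair value of largest absolute value. By Step 1, $[ac]/t\in\{-1/2,1/2,1\}$. The value $-1/2$ is excluded by Step 1 for the pair $\{a,c\}$. The same argument applies to $[bc]/t$, so both ratios lie in $\{1/2,1\}$. Let $\theta\ge\theta'$ be the ratios of the triple values. Then
\[
\theta+\theta'=1+[ac]/t+[bc]/t\le3.
\]

We claim that $\theta\notin\{3/2,5/2,\dots\}$. Otherwise $t$ is even, and we count necklaces with $\widetilde D=tp/2$ and $i=j=(p-1)/2$, so that $n=p/2-\Delta/t$. Kinds with an integral ratio do not contribute. By \eqref{eq:counts}, neither do kinds with ratio at most $1/2$. If $\theta'\ge3/2$, then $\theta'=\theta$. Hence $\nu$ is once or twice $\binom{(p-3)/2}{p/2-\theta}^2$, which is prime to $p$. This proves the claim.

If both pair ratios are $1$, then $\theta\ge3/2$, and we get $(\theta,\theta')=(2,1)$. This is (1). Otherwise, some pair value is $t/2$, and Step 1 for that pair shows that the integers $2\theta$ and $2\theta'$ are positive. If both pair ratios are $1/2$, we get $(\theta,\theta')=(1,1)$, which is (2). If they are $1$ and $1/2$, we get $(\theta,\theta')=(2,1/2)$.

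\emph{Step 3. The last case does not occur.}
After renaming the colors, this case reads
\[
[ab]=[ac]=2e,\qquad[bc]=e,\qquad[abc]=4e,\qquad[acb]=e.
\]
In a necklace on $a,b,c$, let $n_=$, $n_{bc}$ and $n_{cb}$ count the cyclically adjacent equal letters, the factors $bc$ and the factors $cb$. Then
\[
\widetilde D=e\,(\text{length}-n_=+n_{bc}-2n_{cb}).
\]
Indeed, both sides are additive when a closed walk is decomposed into simple cycles, and they agree on simple cycles.

Take $\mu_a=(p-3)/2$, $\mu_b=(p-1)/2$, $\mu_c=2$ and $\widetilde D=ep$. Thus $n_=+2n_{cb}=n_{bc}\le2$. The number of steps between $a$ and $\{b,c\}$ is even, so $n_=+n_{bc}+n_{cb}$ is odd. This forces $n_{cb}=1$, $n_{bc}=2$ and $n_==0$. The necklace therefore consists of one block $bc$, one block $bca$ and $(p-5)/2$ blocks $ba$, in any cyclic order. So $\nu=(p-3)/2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:balanced}}

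We may assume that $k\ge2$. It is enough to obtain \eqref{eq:chain} with $d\ne0$. Indeed, $1-G$ is again a chain matrix, and $\sigma+dG=(\sigma+d)-d(1-G)$.

If the diagonal takes two values, call them $\sigma$ and $\sigma+d$. If it is constant, call its value $\sigma$, and let $d$ be a pair value of least absolute value. Write $\alpha_c=\sigma+d\epsilon_c$ and $G=(H-\sigma)/d$. Call a pair $\{a,b\}$ \emph{ordinary} if $G(a,b)+G(b,a)=1$. Call $a$ and $b$ \emph{twins} if $\epsilon_a=\epsilon_b$ and $G(a,b)+G(b,a)=2-2\epsilon_a$. For colors with a common parity $\epsilon$, these two conditions mean $[ab]=e$ and $[ab]=2e$, where $e=(1-2\epsilon)d$.

Every pair is of one of these two sorts. For a nonconstant diagonal, this follows from Lemmas \ref{le:two} and \ref{le:mixed}, and colors of different parity form ordinary pairs. For a constant diagonal, Lemma \ref{le:equal} shows that a triple having the pair value $d$ has it at least twice. Hence ``$a=b$ or $[ab]\ne d$'' is an equivalence relation with at least two classes. Pairs from different classes are ordinary, and pairs within a class are twins by Lemma \ref{le:equal}.

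Next, three colors $a,a',a''$ cannot be pairwise twins. If they were, choose $b$ of the other parity, or in another class. Lemma \ref{le:mixed} or \ref{le:equal} shows that the two triple values agree on each of $\{a,a',b\}$, $\{a',a'',b\}$ and $\{a'',a,b\}$. Adding the three equalities gives $[aa'a'']=[aa''a']$. This contradicts Lemma \ref{le:equal}, since the three pair values are equal.

The sum of $G$ along the cycle $a\to b\to c\to a$ is $[abc]/d+\epsilon_a+\epsilon_b+\epsilon_c$. Lemmas \ref{le:mixed} and \ref{le:equal} now leave two possibilities for every triple:
\begin{enumerate}
\item[(a)] all its pairs are ordinary, and its two cycle sums are $1$ and $2$;
\item[(b)] it has exactly one pair of twins, and its two cycle sums are equal.
\end{enumerate}
In particular, each color has at most one twin. We take as layers the pairs of twins and the remaining single colors.

Fix a color $o$. Integer translations as in \eqref{eq:gauge} preserve all cycle sums. By such a translation, we arrange that $G(o,c)=0$ for $c$ outside the layer of $o$, and that $G(o,o')=1-\epsilon_o$ if $o$ has a twin $o'$. Then $G(c,o)=1$ and $G(o',o)=1-\epsilon_o$. For twins $a,a'$ and a third color $c$, property (b) reads
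\[
G(a,a')-G(a',a)=2\big(G(a,c)-G(a',c)\big).
\]
If $o\notin\{a,a'\}$, the choice $c=o$ shows that the left side vanishes. So in all cases $G(a,a')=G(a',a)=1-\epsilon_a$, and $G(a,c)=G(a',c)$ for every third color $c$. Thus the entries of $G$ between different layers depend only on the layers. By (a) for $\{o,b,c\}$, these entries are $0$ or $1$, so they define a tournament on the layers. By (a) again, this tournament has no cyclic triple. It is therefore a linear order, and $G$ is a chain matrix.\qed

\section{Growth at roots of unity}\label{sec:growth}

Let $\T$ be the unit circle, and put $\eta=1+\max|H(a,b)|$. For a root of unity $\omega$ of prime order $p$, define
\[
\mK(z,\omega;y)=\mM(z;y)\mM(z;\omega y)\cdots\mM(z;\omega^{p-1}y).
\]
Replacing $y$ by $\omega y$ rotates the factors. So the characteristic polynomial depends only on $Y=y^p$, and we write it as
\[
\chi_{z,\omega}(X,Y)=\det\big(X-\mK(z,\omega;y)\big)=\sum_{m=0}^k(-1)^me_m(Y)X^{k-m}.
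\]
The Laurent polynomial $e_m$ has exponents in $[-m\eta,m\eta]$. For a Laurent polynomial, $\|\cdot\|$ denotes the largest absolute value of a coefficient.

\begin{lemma}\label{le:unbounded}
If $H$ is not balanced, then $\|\chi_{z,\omega}\|$ is unbounded as $z$ runs over $\T^k$ and $\omega$ runs over the roots of unity of prime order.
\end{lemma}

\begin{proof}
We have
\[
e_1=\tr\mK=\sum_{w\in C^p}z^wy^{D(w)}\omega^{\sum_{i=0}^{p-1}iH(w_i,w_{i+1})}.
\]
Rotating $w$ by one place changes the exponent of $\omega$ by $-D(w)$ modulo $p$. Suppose that $p\mid D$ and that $\mu$ involves at least two colors. Each necklace of content $\mu$ then has $p$ distinct rotations. So the coefficient of $z^\mu y^D$ is $p\beta$, where $\beta\in\Z[\omega]$ and $\beta\equiv\nu(\mu,D)\pmod{1-\omega}$.

For infinitely many $p$, we can choose $\mu$ and $D$ with $p\nmid\nu(\mu,D)$. Then $\beta$ is a nonzero algebraic integer, and $|\beta|\ge1$ after replacing $\omega$ by a conjugate. By Cauchy's inequality, the coefficient of $y^D$ in $e_1$ has absolute value at least $p$ for some $z\in\T^k$.
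\end{proof}

The next lemma is the standard stability of a dominant direction.

\begin{lemma}\label{le:cone}
Let $\mathcal{B}$ be a compact set of square matrices, and let $s>0$. Suppose that each member has a simple eigenvalue whose modulus exceeds both $s$ and the moduli of its other eigenvalues. Then there is an $\varepsilon>0$ such that
\[
\limsup_{j\to\infty}|V_0V_1\cdots V_{j-1}|^{1/j}\ge s
\]
whenever all $V_j$ lie within $\varepsilon$ of $\mathcal{B}$ and $|V_{j+1}-V_j|<\varepsilon$.
\end{lemma}

\begin{proof}
The hypothesis persists on a compact neighborhood of $\mathcal{B}$. There, the dominant eigenvalue $\lambda(V)$ and its spectral projection $\Pi(V)$ are continuous, and $\lambda(V)^{-l}V^l\to\Pi(V)$ uniformly. Consider the cone of row vectors
\[
\mathcal{C}(V)=\{\bv:|\bv-\bv\Pi(V)|\le|\bv\Pi(V)|\}.
\]
Choose $l$ large and then $\varepsilon$ small. For $\bv\in\mathcal{C}(V_j)$, put $\bv'=\bv V_j\cdots V_{j+l-1}$. Then $\lambda(V_j)^{-l}\bv'$ equals $\bv\Pi(V_j)$ up to an arbitrarily small relative error. Hence $\bv'\in\mathcal{C}(V_{j+l})$, and
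\[
|\bv'\Pi(V_{j+l})|\ge\tfrac12|\lambda(V_j)|^l\,|\bv\Pi(V_j)|\ge s^l\,|\bv\Pi(V_j)|.
\]
The lemma follows by iteration.
\end{proof}

\begin{theorem}\label{th:growth}
If $H$ is not balanced, there are a nonempty open set $U\subset\T^k\times\T$ and a $\gamma>0$ such that $\|\chi_{z,\omega}\|\ge e^{\gamma p}$ whenever $(z,\omega)\in U$ and $\omega$ has sufficiently large prime order $p$.
\end{theorem}

\begin{proof}
Consider $z_0\in\T^k$ and $\omega_0$ of prime order $p_0$, to be chosen shortly. The nonzero polynomials $e_m$ have at most $2k^2\eta$ nonzero roots in all. Choose $R\in[1,2]$ at distance at least $1/(4k^2\eta+2)$ from the moduli of these roots. On $|Y|=R$, each linear factor $Y-\beta$ of an $e_m$ is comparable in modulus to $\max(1,|\beta|)$. So $|e_m(Y)|$ is comparable to the Mahler measure of $e_m$, and hence to $\|e_m\|$. That is,
\[
K^{-1}\|e_m\|\le|e_m(Y)|\le K\|e_m\|\qquad(|Y|=R),
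\]
with $K\ge1$ depending only on $k$ and $\eta$.

Put $\Gamma=(k+1)K^2$, $S_0=2^{\eta+1}$ and $S_1=S_0\Gamma^{(k+1)^2}$. The quotient of two nonzero numbers $\|e_m\|S^{-m}$ lies in $[\Gamma^{-1},\Gamma]$ only when $\log S$ lies in an interval of length at most $2\log\Gamma$. Hence, for some $S\in[S_0,S_1]$, one number $\|e_m\|S^{-m}$ exceeds all the others by a factor $\Gamma$. By Lemma \ref{le:unbounded}, we can choose $z_0$ and $\omega_0$ with $\|\chi_{z_0,\omega_0}\|>S_1^k$. Since $e_0=1$, the index $m$ is then positive.

By Rouch\'e's theorem, for $|y|=R^{1/p_0}$, the matrix $\mK(z_0,\omega_0;y)$ has $m$ eigenvalues outside the circle $|X|=S$ and $k-m$ inside it. The $m$th exterior powers of these matrices therefore satisfy the hypothesis of Lemma \ref{le:cone}, with $s=S^m$.

Take $y=R^{1/p_0}$. For $(z,\omega)$ in a small neighborhood $U$ of $(z_0,\omega_0)$, the number $\omega^{p_0}$ is close to $1$. So Lemma \ref{le:cone} applies to the $m$th exterior powers $V_j$ of the products
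\[
\mM(z;\omega^{jp_0}y)\cdots\mM(z;\omega^{jp_0+p_0-1}y)\qquad(j\ge0).
\]
If $\omega$ has order $p$, the sequence $V_j$ has period $p$, and $V_0\cdots V_{p-1}$ is the $m$th exterior power of $\mK(z,\omega;y)^{p_0}$. It follows that $\mK(z,\omega;y)$ has an eigenvalue of modulus at least $S^{p/p_0}$.

On the other hand, a root of $X^k+a_1X^{k-1}+\dots+a_k$ has modulus at most $2\max|a_i|^{1/i}$. Since $1\le y^p\le2^{p/p_0}$ and $\|\chi_{z,\omega}\|\ge1$, we obtain
\[
2^{(\eta+1)p/p_0}\le S^{p/p_0}\le2(2k\eta+1)\,\|\chi_{z,\omega}\|\,2^{\eta p/p_0}.
\]
This proves the theorem.
\end{proof}

\begin{corollary}\label{coro:arc}
If $H$ is not balanced, there is a $B_1$ with the following property. For each $B_1$-generic dilation $(r,M)$, there is a nonempty open arc of $\T$ such that $\|\chi_{\zeta^r,\zeta^M}\|\ge e^{\gamma p}$ whenever $\zeta$ lies in the arc and $\zeta^M$ has large prime order $p$. Here $\zeta^r=(\zeta^{r_1},\dots,\zeta^{r_k})$.
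\end{corollary}

\begin{proof}
Take a continuous function supported in $U$ with mean $1$, and approximate it within $1/3$ by a trigonometric polynomial. Let $B_1$ bound the exponents of this polynomial, and substitute $(z,\omega)=(\theta q^r,q^M)$ with $\theta,q\in\T$. By genericity, no nonconstant monomial of the polynomial becomes constant, so its mean is unchanged. The function therefore has mean at least $1/3$ after the substitution, and $(\theta q^r,q^M)\in U$ for some $\theta$ and $q$. The same holds for all nearby $q$. Finally, $\|\chi_{\theta z,\omega}\|=\|\chi_{z,\omega}\|$.
\end{proof}

\section{Andrews--Gordon type series at roots of unity}\label{sec:small}

Let $\hgt$ be the absolute logarithmic Weil height. For an algebraic integer, it is the average of $\log^+|\cdot|$ over the conjugates. The value of a fixed rational function over $\Q$ at $\beta_1,\dots,\beta_l$ has height $O(1+\sum\hgt\beta_i)$; see \cite[Section 1.5]{BG}. We also use that the primitive $N$th roots of unity become equidistributed on $\T$ as $N\to\infty$.

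Take $h=0$, and put $R_n(q)=P_n(q^r;q^M)\in\Z[q,q^{-1}]$. By \eqref{eq:FP}, the function \eqref{eq:dil} is
\begin{equation}\label{eq:Rn}
\sum_{n\ge0}\frac{R_n(q)\,x^n}{(q^M;q^M)_n}.
\end{equation}
Call $(r,M)$ \emph{summable} if \eqref{eq:Rn} is a finite linear combination of Andrews--Gordon type series with coefficients in $\mathbb{C}(q)[x]$.

\subsection{The size of the coefficients}

\begin{lemma}\label{le:coercive}
In an Andrews--Gordon type series in $x$ and $q$, let $L_1(m)$ be the exponent of $x$. There are a $\gamma_0>0$ and a positive integer $K_0$ such that
\[
E(m)\ge\gamma_0|m|-K_0(L_1(m)+1)^2\qquad(m\in\Z_{\ge0}^s),
\]
where $|m|=\sum m_i$.
\end{lemma}

\begin{proof}
Write $E(m)=Q(m,m)+L(m)$, where $Q$ is a rational symmetric bilinear form. Let $O$ be the face of $\mathbb{R}_{\ge0}^s$ on which $L_1=0$. Formal convergence implies that $Q(v,v)\ge0$ on $O$. So if $v\in O$ and $Q(v,v)=0$, then $v$ lies in the kernel of the principal submatrix of $Q$ indexed by its support. This kernel is rational. Hence each face of $O$ containing such a nonzero vector contains an integral one. Choose one for each such face, and call the resulting finite set $\mathcal{V}$.

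For $v\in\mathcal{V}$ and $m\in\Z_{\ge0}^s$, the quantity
\[
E(m+tv)=E(m)+t\big(2Q(m,v)+L(v)\big)
\]
must tend to $+\infty$ with $t$. Therefore $L(v)>0$, and $Q(m,v)\ge0$ for all real $m\ge0$.

Write $m=m'+m''$, with $m''\in O$ and $m'$ supported on the other coordinates. Then $|m'|\le L_1(m)$. Subtract nonnegative multiples of members of $\mathcal{V}$ from $m''$, reducing its support each time. We arrive at $m''=w+v$, where $v$ is a nonnegative combination of $\mathcal{V}$, and $w$ lies in a face of $O$ on which the quadratic form vanishes only at $0$. For suitable positive constants $\gamma_1$ and $K_1$,
\begin{align*}
E(m)&\ge E(m'+w)+L(v)\\
&\ge\gamma_1\big(|w|^2+|v|\big)-K_1(L_1(m)+1)|w|-K_1(L_1(m)+1)^2.
\end{align*}
Completing the square in $|w|$ gives the result.
\end{proof}

\begin{lemma}\label{le:height}
Let $(r,M)$ be summable, and fix $J$. As $p\to\infty$,
\[
\hgt\Big(\big(q\tfrac{d}{dq}\big)^iR_n\Big|_{q=\zeta}\Big)=o(p),
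\]
uniformly for $i\le J$, $n\le Jp$, and roots of unity $\zeta$ of order at least $p$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:coercive}, the coefficient of $x^n$ in each of the given series converges absolutely and locally uniformly for $0<|q|<1$. The formal identity therefore holds analytically there. Take $\gamma_0$ and $K_0$ valid for all these series. Fix $0<\delta<1/2$. Below, $p$ is large in terms of $\delta$, and the implied constants do not depend on $\delta$.

Let $\Sigma$ consist of the poles of the given rational coefficients and the solutions of $q^{Al}=1$. Here $1\le l\le\delta^{-2}$, and $A$ is $M$ or one of the $A_i$. Let $\Omega\subset\T$ be the complement of finitely many open arcs, of total length at most $\delta$, which cover $\Sigma\cap\T$. For $\zeta\in\T$, put
\[
q=\zeta e^{t/p},\qquad g(t)=q^{K_0(n+1)^2}R_n(q).
\]
Since $R_n$ is a sum of $k^n$ powers of $q$ with exponents $O(n^2)$,
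\begin{equation}\label{eq:trivial}
|g(t)|\le e^{O(p)}\qquad(|t+1|\le2).
\end{equation}

Now let $\zeta\in\Omega$ and $|t+1|\le1-\delta$, so that $|q|\le e^{-\delta/p}$. For each Pochhammer symbol in the given series, and also for $(q^M;q^M)_n$, we have
\[
\big|\log|(q^B;q^A)_m|\big|\le\Big|\sum_{l\ge1}\frac{q^{Bl}(1-q^{Alm})}{l(1-q^{Al})}\Big|\le\sum_{l\ge1}\frac{2|q|^l}{l\,|1-q^{Al}|}.
\]
The terms with $l\le\delta^{-2}$ stay bounded as $p\to\infty$. Each later term is at most $2p/(\delta l^2)$. So the sum is $O(\delta p)$, uniformly in $m$. Moreover, $\sum_m|q|^{\gamma_0|m|}$ is at most a power of $p$. Lemma \ref{le:coercive} now gives
\begin{equation}\label{eq:inside}
|g(t)|\le e^{O(\delta p)}\qquad(|t+1|\le1-\delta).
\end{equation}

Apply Hadamard's three circles theorem to \eqref{eq:trivial} and \eqref{eq:inside}, with center $-1$ and radii $1-\delta$, $1+\delta$ and $2$. The outer circle has weight $O(\delta)$, so $|g(t)|\le e^{O(\delta p)}$ for $|t+1|\le1+\delta$. In particular, $|R_n(\zeta e^{t/p})|\le e^{O(\delta p)}$ for $|t|\le\delta$. By Cauchy's inequality, the derivatives in the statement are at most $e^{O(\delta p)}$ on $\Omega$. They are at most $e^{O(p)}$ on all of $\T$. For a root of unity of large order, a proportion $O(\delta)$ of the conjugates lies outside $\Omega$. The height is therefore $O(\delta p)$, and $\delta$ was arbitrary.
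\end{proof}

\subsection{Irreducibility}

The polynomials $R_n$ give direct access to only one eigenvalue of $\mK$. To reach the others, we need an irreducibility statement. Its proof uses two classical results.
\begin{itemize}
\item (Edmonds \cite{Edm}.) The intersection of the base polytopes of two matroids on the same set is the convex hull of the incidence vectors of their common bases.
\item (Bertini--Noether \cite[Proposition 9.4.3]{FJ}.) If $f\in\Z[z][X,Y]$ is absolutely irreducible over $\Q(z)$, there is a nonzero $g\in\Z[z]$ such that $f$ remains absolutely irreducible under every specialization of $z$ into a field with $g(z)\ne0$.
\end{itemize}
Let $\rho\ge1$ be the largest order of a principal minor of $\mathbf{Y}=(Y^{H(a,b)})_{a,b\in C}$ that is not identically zero.

\begin{lemma}\label{le:rank}
The polynomial $\chi_{z,\omega}$ is divisible by $X^{k-\rho}$.
\end{lemma}

\begin{proof}
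Suppose that $e_m\ne0$. By the Cauchy--Binet formula, there are $m$-element sets $I_0,I_1,\dots,I_p=I_0$ with $\det\mathbf{Y}_{I_i,I_{i+1}}\ne0$ for all $i$. Index the columns of $(\mathrm{Id}\mid\mathbf{Y})$ by $C$ and a copy $C'$. The set $(C\setminus I)\cup J'$ is a basis of the column matroid exactly when $\mathbf{Y}_{I,J}$ is square and nonsingular.

Average the incidence vectors of the bases $(C\setminus I_i)\cup I_{i+1}'$. In the average, the coordinates at $c$ and $c'$ add up to $1$. So it also lies in the base polytope of the matroid whose bases contain one element of each pair $\{c,c'\}$. By Edmonds' theorem, it is a convex combination of bases $(C\setminus I)\cup I'$ with $\det\mathbf{Y}_{I,I}\ne0$. The mean size of these sets $I$ is $m$, and so $m\le\rho$.
\end{proof}

Put $\psi_{z,\omega}=\chi_{z,\omega}/X^{k-\rho}$.

\begin{lemma}\label{le:irred}
There is a $B_2$ such that every $B_2$-generic dilation admits an $M$th root of unity $\xi$ with the following property. For all large primes $p$, with $\zeta=\xi e^{2\pi i/p}$, the polynomial $\psi_{\zeta^r,\zeta^M}$ is irreducible over $\Q(\zeta)(Y)$, and $\tr\mK(\zeta^r,\zeta^M;1)\ne0$.
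\end{lemma}

\begin{proof}
Consider
\[
\Psi(z;X,Y)=X^{\rho-k}\det\big(X-\mM(z;Y)\big).
\]
This is the homogenization of $\det(1-\mM(z;Y))$, which has degree one in each $z_c$. In a factorization of the latter over $\Q(Y)$, the factors would involve disjoint sets of variables. Some monomial $z_az_b$ would then be absent from its logarithm. But this monomial has coefficient $-Y^{H(a,b)+H(b,a)}$. Thus $\Psi$ is irreducible in $\Q(Y)[z,X]$. As it is monic in $X$, it is irreducible in $\Q(z)[X,Y^{\pm1}]$ by Gauss' lemma.

Since $\Psi(z;X,1)=X^{\rho-1}(X-\sum z_c)$, the curve $\Psi=0$ has a smooth point defined over $\Q(z)$. All its conjugate geometric components would pass through this point, so it is absolutely irreducible. Apply the Bertini--Noether theorem, after clearing powers of $Y$. Let $g_0$ be the product of $\sum z_c$ and a nonzero homogeneous component of $g$. If $g_0(z)\ne0$ in an algebraically closed field $\mathbb{F}$, then $g(\theta z)\ne0$ for some $\theta\ne0$. Scaling $z$ only rescales $X$, so $\Psi(z;X,Y)$ is then irreducible over $\mathbb{F}(Y)$.

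Take $B_2=\deg g_0$. For a $B_2$-generic dilation, the substitution $z=\xi^r$ turns the monomials of $g_0$ into distinct characters of the group of $M$th roots of unity. Hence $g_0(\xi^r)\ne0$ for some $\xi$. For large $p$, this number is nonzero modulo a prime $\mathfrak{p}$ of $\Z[\zeta]$ above $p$.

Modulo $\mathfrak{p}$, we have $\zeta\equiv\xi$ and $\zeta^M\equiv1$. Therefore $\mK(\zeta^r,\zeta^M;y)\equiv\mM(\xi^r;y)^p$. At $y=1$, the trace is congruent to $(\sum\xi^{r_c})^p$, which is nonzero. In characteristic $p$, we have $\det(X^p-\mM^p)=\det(X-\mM)^p$. So the reduction of $\psi_{\zeta^r,\zeta^M}$ is obtained from that of $\Psi(\xi^r;X,Y)$ by raising the coefficients to the $p$th power, and it is irreducible. Monic factors of $\psi_{\zeta^r,\zeta^M}$ over $\Q(\zeta)(Y)$ have coefficients in the integrally closed ring $\Z[\zeta][Y^{\pm1}]$, and they can be reduced modulo $\mathfrak{p}$. Hence $\psi_{\zeta^r,\zeta^M}$ is irreducible.
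\end{proof}

\subsection{Recovering the characteristic polynomial}

\begin{theorem}\label{th:small}
Let $(r,M)$ be summable and $B_2$-generic, and let $\zeta$ be as in Lemma \ref{le:irred}. Then every coefficient of $\chi_{\zeta^r,\zeta^M}$ has height $o(p)$ as $p\to\infty$.
\end{theorem}

\begin{proof}
Work in $\Q(\zeta)[[s,t]]$, with maximal ideal $\mathfrak{m}$. Put $q=\zeta e^t$, $\kappa=Mp$ and
\[
\mathcal{K}(s,t)=\mM(q^r;e^s)\mM(q^r;e^sq^M)\cdots\mM(q^r;e^sq^{M(p-1)}).
\]
The matrix $\mathcal{K}(0,0)$ is the product of $\one$ and a row vector, and its trace is nonzero. For row vectors $\bv$ with $\bv\one=1$, define
\[
\Phi(\bv)=\frac{\bv\mathcal{K}}{\bv\mathcal{K}\one}.
\]
The denominator is a unit, since its constant term is that trace. If two such vectors agree modulo $\mathfrak{m}^i$, their images agree modulo $\mathfrak{m}^{i+1}$, because their difference annihilates $\mathcal{K}(0,0)$. By the contraction principle, there is a unique $\bv(s,t)$ with
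\[
\bv(s,t)\one=1,\qquad\bv(s+\kappa t,t)=\Phi(\bv(s,t)).
\]
Put $\Lambda(s,t)=\bv(s,t)\mathcal{K}(s,t)\one$, and write $\Lambda(s,0)=\sum\Lambda_is^i$. At $t=0$, the vector $\bv(s,0)$ is a left eigenvector of $\mK(\zeta^r,\zeta^M;e^s)$ with the nonzero eigenvalue $\Lambda(s,0)$. Writing $\psi=\psi_{\zeta^r,\zeta^M}$, we thus have $\psi(\Lambda(s,0),e^{ps})=0$.

We first bound the height of $\Lambda_i$. Since $q^{Mp}=e^{\kappa t}$, formula \eqref{eq:prod} gives
\[
R_{jp}(\zeta e^t)=\bv_0\,\mathcal{K}(0,t)\mathcal{K}(\kappa t,t)\cdots\mathcal{K}((j-1)\kappa t,t)\,\one.
\]
Let $\bv_j$ be the row vector preceding $\one$ on the right, normalized so that $\bv_j\one=1$. The same contraction property shows by induction that $\bv_j\equiv\bv(j\kappa t,t)\pmod{t^j}$. Hence
\[
\frac{R_{(j+1)p}(\zeta e^t)}{R_{jp}(\zeta e^t)}=\bv_j\,\mathcal{K}(j\kappa t,t)\,\one\equiv\Lambda(j\kappa t,t)\pmod{t^{j+1}}.
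\]
The coefficient of $t^i$ in $\Lambda(j\kappa t,t)$ is a polynomial in $j$ of degree at most $i$, in which $j^i$ has coefficient $\kappa^i\Lambda_i$. Taking its $i$th difference over $j=i,\dots,2i$, we find
\[
\Lambda_i=\frac1{i!\,\kappa^i}\sum_{l=0}^i(-1)^{i-l}\binom il\,[t^i]\,\frac{R_{(i+l+1)p}(\zeta e^t)}{R_{(i+l)p}(\zeta e^t)}.
\]
For fixed $i$, this is a fixed rational function of $p$ and of derivatives covered by Lemma \ref{le:height}. Therefore $\hgt\Lambda_i=o(p)$.

Now put $J_0=4k^2\eta+1$. Let $\phi\in\Q(\zeta)[X,Y^{\pm1}]$ be monic of degree $\rho$ in $X$, with exponents of $Y$ in $[-k\eta,k\eta]$. Suppose that
\begin{equation}\label{eq:system}
\phi(\Lambda(s,0),e^{ps})\equiv0\pmod{s^{J_0}}.
\end{equation}
The resultant of $\phi$ and $\psi$ with respect to $X$ lies in the ideal they generate, so it vanishes at $Y=1$ to order at least $J_0$. Its exponents lie in $[-2k^2\eta,2k^2\eta]$, so it is zero. Since $\psi$ is irreducible, $\phi=\psi$.

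Thus the coefficients of $\psi$ are the unique solution of the linear system \eqref{eq:system}. The size of this system does not depend on $p$, and its entries are fixed polynomials over $\Q$ in $p,\Lambda_0,\dots,\Lambda_{J_0-1}$. By Cramer's rule, the solution has height $o(p)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{theorem}\label{th:unbalanced}
If $H$ is not balanced and $B=\max(B_1,B_2)$, then no $B$-generic dilation is summable.
\end{theorem}

\begin{proof}
Take $\zeta$ as in Lemma \ref{le:irred}, so that $\zeta^M$ has order $p$. The polynomial $\chi_{\zeta^r,\zeta^M}$ has boundedly many coefficients, all in $\Z[\zeta]$. Its conjugates are obtained by conjugating $\zeta$. As $p\to\infty$, a positive proportion of the conjugates of $\zeta$ lies in the arc of Corollary \ref{coro:arc}. The sum of the heights of the coefficients is therefore at least a positive constant times $p$. For a summable dilation, this contradicts Theorem \ref{th:small}.
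\end{proof}

\begin{proof}[Proof of Theorem \ref{th:generic}]
By Theorem \ref{th:balanced}, $H$ is not balanced. For given $h$, we translate by \eqref{eq:gauge} to make $h=0$, and apply Theorem \ref{th:unbalanced}.

It remains to see that $B$ does not depend on $h$. Let $\mathbf{D}(y)$ be the diagonal matrix with entries $y^{h(c)}$. The translated matrix satisfies
\[
\mM'\big((z_c\omega^{h(c)})_c;y\big)=\mathbf{D}(y)^{-1}\mM(z;y)\,\mathbf{D}(\omega y).
\]
So $\chi_{\zeta^r,\zeta^M}$ is unchanged when $(H,r)$ is replaced by $(H',r+Mh)$. Taking $\omega=1$ shows that $\Psi$ is unchanged as well. Hence the same $B_1$ and $B_2$ serve for every $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Corollary \ref{coro:positive} and \eqref{eq:gauge} give (i)$\Rightarrow$(ii), and substitution gives (ii)$\Rightarrow$(iii). Since $B$-generic dilations exist for every $B$, Theorem \ref{th:unbalanced} shows that (iii) forces $H$ to be balanced. Theorem \ref{th:balanced} then gives (i). In particular, every matrix of chain type is balanced. So (iv)$\Rightarrow$(i) also follows from Theorem \ref{th:balanced}, while (i)$\Rightarrow$(iv) is clear.
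\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:LPI}]
A member of the ideal is described by a sequence of blocks in positions $0,1,2,\dots$, almost all of them empty. The parts of the block in position $j$ are increased by $jT$, and each block lies in the linking set of its predecessor. The empty block may follow and precede any block. List the positions of the nonempty blocks in decreasing order, and color each by the index of its block. This gives precisely the colored partitions for $(H_\cL,0)$. The bivariate generating function is therefore
\[
F_{H_\cL,0}\big(x^{\sharp(\pi_1)}q^{|\pi_1|},\dots,x^{\sharp(\pi_k)}q^{|\pi_k|};q^T\big).
\]
If $H_\cL$ is of chain type, this is an Andrews--Gordon type series by Theorem \ref{th:main}. Otherwise, choose a $B$-generic $(r,T)$ with $1\le r_c\le T$, and let $\pi_c$ consist of the single part $r_c$. Deleting a part then empties a block, so the resulting set is also a linked partition ideal in the sense of \cite{And}. By Theorem \ref{th:generic}, it has no Andrews--Gordon type series.
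\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:equiv}]
Formula \eqref{eq:formula} does not involve the order of the layers, which proves one direction. Conversely, suppose that $F_{H',h'}=F_{H,0}$. The terms of degree one in $z$ give $h'=0$. Those of degree two give $H'(c,c)=H(c,c)$ and
\[
\{H'(a,b),H'(b,a)\}=\{H(a,b),H(b,a)\}.
\]
Thus $H'=\sigma+dG'$ for a $0$--$1$ matrix $G'$. It agrees with $G$ within each layer, and $G'(a,b)+G'(b,a)=1$ between different layers.

The terms of degree three give $P_3^{G'}(z;0)=P_3^G(z;0)$. We compare the coefficients of $z_az_bz_c$. If $\{a,b\}$ is a layer, the coefficient for $G$ is $2\epsilon_a$, whereas $G'(a,c)\ne G'(b,c)$ would give $2\epsilon_a+1$. So $G'$ defines a tournament on the layers. If $a,b,c$ lie in three different layers, the coefficient for $G$ is $1$, whereas a cyclic triple would give $3$. The tournament is therefore a linear order.
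\end{proof}

\section{Conclusion}\label{sec:conclusion}

When all colors are counted, the search for an Andrews--Gordon type series can now be replaced by an inspection of $3\times3$ submatrices. For example, write $\mS$ with six colors, one for each residue modulo $6$. The submatrix for the residues $1$ and $2$ has all entries equal to $1$, so it is not of chain type. Hence no Andrews--Gordon type series counts all six residue classes in $\mS$, although one counts the classes modulo $3$ by Theorem AG, and another counts the classes modulo $2$ by \cite{ACL}.

Our results do not classify the non-generic dilations, and exceptions do occur among them. Written with three colors, the Rogers--Ramanujan condition is not of chain type, yet the dilation $r=(1,2,3)$, $M=3$ gives $\sum_n x^nq^{n^2}/(q;q)_n$. The triple sum of \cite{ACL} is a less obvious instance of a series that appears only after colors are identified. To describe all such specializations, and to treat conditions on parts at a larger distance, are the next steps toward a classification of all linked partition ideals.

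\end{document}
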